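\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\re}{\mathbf{r}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfn}{\mathsf{n}}

\begin{document}

\title[The Bredon-Landweber theorem for abelian groups]
{The Bredon-Landweber theorem for finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

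\begin{abstract}
We use equivariant self-maps to compute the exact image of the geometric
fixed points map $\pi^G_\alpha \to \Z$, for every finite abelian group $G$
and every $\alpha$ outside finitely many affine hyperplanes. For $G = C_2$,
our formula is the one of Bredon and Landweber. For $G = C_p \times C_p$ with
$p \geq 5$, we compute the image for all $\alpha$. We also show that the
formula has exceptions for $C_2 \times C_2$, and that the first result is
false for every non-abelian $p$-group.
\end{abstract}


\maketitle

\section{Introduction}

This article concerns the degrees that equivariant stable maps between
spheres can have on fixed points. Let $G$ be a finite group, let $\alpha$ be a
virtual real representation, and let $\pi^G_\alpha$ be the group of stable
$G$-maps $S^\alpha \to S^0$. Write $|\alpha^H|$ for the virtual dimension of
the $H$-fixed points, and $RO_0(G)$ for the group of all $\alpha$ with
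$|\alpha^G| = 0$. For such $\alpha$, geometric fixed points give a
homomorphism $\phi\colon \pi^G_\alpha \to \Z$, which we call the
\textbf{degree}. Its image is generated by a positive integer $d_G(\alpha)$.
The problem is to find this integer.

Take $G = C_2$, with sign representation $\sigma$. The Euler class $\rho$ in
$\pi^{C_2}_{-\sigma}$ has degree $1$, and the Hopf map $\eta$ in
$\pi^{C_2}_\sigma$ has degree $\pm 2$. Landweber \cite{L}, confirming a
conjecture of Bredon \cite{Br}, showed that $d_{C_2}(k\sigma) = 2^{b(k)}$ for
$k \geq 1$, where
\[
b(8j+\varepsilon) =
\begin{cases}
4j+1 & \text{if } \varepsilon = 0,\\
4j+\varepsilon & \text{if } 1 \leq \varepsilon \leq 4,\\
4j+4 & \text{if } 5 \leq \varepsilon \leq 7.
\end{cases}
\]
Guillou and Isaksen \cite{GI} derived this from their theorem that, for
$k \geq i \geq 1$, the class $\eta^i$ is divisible by $\rho^{k-i}$ exactly
when $i \geq b(k)$.

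Iriye \cite{Ir} solved the problem for $C_p$. Balderrama, Hou, and Zhang
\cite{BHZ} pose it for all finite groups. They reduce it to $K$-theory for
actual representations of $C_{p^n}$, and they solve it for sums of faithful
characters. For general $G$, the periodicity theorem of Burklund, Hausmann,
Levy, and Meier \cite{BHLM} gives asymptotic information about $d_G(k\alpha)$
as $k$ grows. We will obtain exact values, for groups that need not be cyclic
and representations that may be virtual.

Let $\cC_p$ be the set of normal subgroups $N$ such that $G/N$ is a cyclic
$p$-group, and let $e_N$ be the number of generators of $G/N$. If $N \neq G$,
let $N^+$ be the subgroup that contains $N$ with index $p$. Define
\[
\mu_G(\alpha) = 0, \qquad
\mu_N(\alpha) = \mu_{N^+}(\alpha) + \frac{|\alpha^N| - |\alpha^{N^+}|}{2e_N}.
\]
For $N \neq G$, put $\delta_N(\alpha) = \frac{1}{p-1}$ if $|\alpha^N|$ is even
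and $\delta_N(\alpha) = \frac12$ if it is odd. Let $m_N(\alpha)$ be the least
integer such that
\[
m_N(\alpha) \geq \mu_N(\alpha) + \delta_N(\alpha),
\]
where we require strict inequality if $p = 2$ and
$|\alpha^N| \equiv 3,4,5 \pmod 8$. Put $m_G(\alpha) = 0$, and let
$m_p(\alpha)$ be the maximum of $m_N(\alpha)$ over $\cC_p$. For $G = C_2$ and
$k \geq 1$, this gives $m_2(k\sigma) = b(k)$.

\begin{thm}\label{mainthm}
Let $G$ be a finite abelian group. Then
\[
d_G(\alpha) = \prod_p p^{m_p(\alpha)}
\]
for all $\alpha$ in $RO_0(G)$ outside finitely many affine hyperplanes. For an
arbitrary finite group $G$, this statement holds if and only if every quotient
of $G$ of prime power order is abelian.
\end{thm}

Theorem \ref{thm:thin} locates the possible exceptions more precisely. It has
the following consequence, whose case $r = 1$ is Landweber's theorem.

\begin{cor}\label{cor:elem}
Let $G = (C_2)^r$. There is a constant $c$ with the following property. Let
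$V = \sum k_\chi \chi$ be a non-zero sum of non-trivial real characters, and
let $k = \max k_\chi$. Suppose that
$\min(k_\chi, k_{\chi'}, k_{\chi\chi'}) \leq k - c$ whenever $\chi$ and
$\chi'$ are distinct and non-trivial. Then $d_G(V) = 2^{b(k)}$.
\end{cor}

For the Klein four group, this covers all representations outside finitely
many lines. One would like to have no exceptions of this kind. We achieve this
in rank two when $p \geq 5$.

\begin{thm}\label{thm:rank2}
Let $p \geq 5$, and let $G$ be an abelian $p$-group of rank at most two. Then
$d_G(\alpha)$ divides $p^{m_p(\alpha)}$ for all $\alpha$ in $RO_0(G)$. The two
numbers are equal if $|\alpha^N| \neq 0$ for all $N \neq G$ in $\cC_p$.
\end{thm}

\begin{cor}\label{cor:CpCp}
Let $G = C_p \times C_p$ with $p \geq 5$, and let $\alpha$ be any element of
$RO_0(G)$. Let $2k$ be the maximum of $|\alpha^N|$ over the subgroups $N$ of
order $p$. Then $d_G(\alpha) = p^{1 + \lfloor k/(p-1) \rfloor}$ if $k \geq 1$,
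and $d_G(\alpha) = 1$ otherwise.
\end{cor}

Theorem \ref{thm:rank2} is false for $p = 2$, by Proposition
\ref{prop:klein}. We do not determine $d_G$ on the exceptional hyperplanes in
general, and our proof gives no explicit bound on their number.

The lower bounds for $d_G$ come from $K$-theory, by a method that goes back to
\cite{L}; see also \cite{St} and \cite{BHZ}. The main work is to construct
maps that attain them. As in the Greek letter construction \cite{Sm}, we map a
sphere into a finite complex, iterate self-maps, and project to a sphere. For
cyclic groups, periodicity of this kind is studied in \cite{Cr}, \cite{BC},
and \cite{BHZ2}. The self-maps for Theorem \ref{mainthm} and Corollary
\ref{cor:elem} are supplied by the preprint \cite{BHLM}, which itself uses
forthcoming work of Burklund. Theorem \ref{thm:rank2} and Corollary
\ref{cor:CpCp} are independent of \cite{BHLM}. They require self-maps of the
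smallest possible period, which we construct directly.

We prove Theorem \ref{mainthm} and Corollary \ref{cor:elem} in Section
\ref{sctn:generic}, after preparations in Sections \ref{sctn:red},
\ref{sctn:K}, and \ref{sctn:self}. Theorem \ref{thm:rank2} and Corollary
\ref{cor:CpCp} are proved in Section \ref{sctn:rank2}.

\section{Notation}

We use the following conventions, and we refer to \cite{LMS} for foundations.
\begin{enumerate}
\item $p$ is a fixed prime, and $v$ is the valuation with $v(p) = 1$. Spectra
and homotopy groups are $p$-local. We write $\cC$ and $m(\alpha)$ for $\cC_p$
and $m_p(\alpha)$.
\item $S$ is the sphere spectrum, $D$ is Spanier-Whitehead duality, $S(V)$ is
the unit sphere of $V$, and $a_V\colon S^0 \to S^V$ is the Euler class.
\item $\Phi^H$ denotes geometric fixed points. These functors jointly detect
equivalences. If $H$ is normal, then $\cF[H]$ is the family of subgroups that
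do not contain $H$, and $(\tE\cF[H] \wedge Y)^G \simeq (\Phi^H Y)^{G/H}$.
\item $A(G) = \pi^G_0$ is the Burnside ring. The \textbf{marks} of an element
are its degrees on the various $\Phi^H$, and they determine it.
\item Characters are one-dimensional and complex unless stated otherwise. For
a subgroup $H$ of an abelian group, $H^\perp$ is the group of characters that
are trivial on $H$. If $G$ is an abelian $p$-group, then $r(H)$ is the rank of
$G/H$.
\item Types of finite spectra and $v_n$-self maps are as in \cite{HS}.
\end{enumerate}

An element of $\pi^G_\alpha$ is torsion if its degree vanishes at every $H$
with $|\alpha^H| = 0$ \cite[Theorem A]{GQ}.

\section{Some reductions}\label{sctn:red}

\begin{lem}\label{lem:pgroup}
Let $O$ be the smallest normal subgroup of $p$-power index in a finite group
$G$. Then $v(d_G(\alpha)) = v(d_{G/O}(\alpha^O))$.
\end{lem}

\begin{proof}
The $p$-local Burnside ring contains an idempotent whose mark is $1$ exactly
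at the subgroups containing $O$ \cite{Dr}. It splits $\tE\cF[O]$ off $S$.
Therefore $\Phi^O\colon \pi^G_\alpha \to \pi^{G/O}_{\alpha^O}$ is surjective.
\end{proof}

In particular, $d_G(\alpha)$ is a power of $p$ when $G$ is a $p$-group. For
the rest of this section, $G$ is an abelian $p$-group. Write
$\alpha \sim \alpha'$ if $\mu_N(\alpha) = \mu_N(\alpha')$ for all $N$ in
$\cC$.

\begin{lem}\label{lem:equiv}
If $\alpha \sim \alpha'$, then there is an equivalence
$S^\alpha \simeq S^{\alpha'}$ of degree $1$.
\end{lem}

\begin{proof}
The number $|\alpha^N| - |\alpha^{N^+}|$ is the total dimension of the
irreducible summands with kernel $N$. Two different irreducible
representations with the same kernel have the form $\chi$ and $\chi^k$, with
$k$ prime to $p$. The power map $S^\chi \to S^{\chi^k}$ is a $p$-local
equivalence on all fixed sets.
\end{proof}

For each $N$ in $\cC$, choose a character $\omega_N$ with kernel $N$, and put
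\[
W_N = \Big( \sum_{\chi^p = \omega_N} \chi \Big) - \omega_N.
\]

\begin{lem}\label{lem:basis}
For any integers $n_K$ indexed by $\cC$, we have
$\mu_N(\sum n_K W_K) = n_G - n_N/e_N$. If $\gamma$ in $RO_0(G)$ is complex and
$s$ is an integer, then the numbers $n_N = e_N(s - \mu_N(\gamma))$ are
integers, and $\gamma \sim \sum n_N W_N$.
\end{lem}

\begin{proof}
Let $N \neq G$. A non-trivial character $\chi$ has
$\mu_N(\chi) = 1/e_{\ker \chi}$ if it lies in the cyclic group $N^\perp$, and
$\mu_N(\chi) = 0$ otherwise. This gives $\mu_N(W_G) = 1$. Now let $K \neq G$.
If $N < K$, then $N^\perp$ contains $\omega_K$ and exactly $p$ of its $p$th
roots, whose contributions cancel. If $N = K$, then it contains $\omega_K$ but
no root. Otherwise it contains neither. This proves the formula. The second
claim follows because $e_{N^+}$ divides $e_N$.
\end{proof}

\section{$K$-theory of cyclic groups}\label{sctn:K}

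In this section we show that the numbers $m_N(\alpha)$ solve a $K(1)$-local
version of our problem. Let $C$ be a non-trivial cyclic $p$-group with
generator $g$. Let $\epsilon$ be a character of order $p$, and let $z$ in
$A(C)$ be the orbit with $p$ elements. We write $\mu$, $\delta$, and $m_1$ for
the functions attached to the trivial subgroup. When $p = 2$, we inflate
$\sigma$, $\rho$, and $\eta$ from $C_2$.

Let $\bU$, $\bO$, and $\bB$ be the Borel $C$-spectra obtained by applying
$F(EC_+,-)$ to $KU^\wedge_p$, $KO^\wedge_p$, and $L_{K(1)}S$. For $p$ odd,
$\bB$ is the fiber of $\psi^k - 1$ on $\bU$, where $k$ topologically generates
$\Z_p^\times$. For $p = 2$, it is the fiber of $\psi^3 - 1$ on $\bO$
\cite{Bo}. By \cite{AS}, the integer-graded coefficients of $\bU$ and $\bO$
are those of equivariant $K$-theory, tensored with $\Z_p$. A complex virtual
representation $\gamma$ has an invertible Thom class $t_\gamma$ in
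$\pi^C_\gamma \bU$.

Applying $\Phi^C$ to $\bU$ inverts $1 - \epsilon$. Hence $\Phi^C\bU$ is even
and rational, and $\pi_0\Phi^C\bU = \Q_p(\zeta)$ with $\zeta$ of order $|C|$.
Since $KU$ is the cofiber of the nilpotent classical Hopf map on $KO$, the
spectrum $\Phi^C\bO$ is also rational. It is therefore a retract of
$\Phi^C\bU$. It follows that $\Phi^C\bB$ is rational and that
$\pi_0\Phi^C\bB$ embeds in $\Q_p(\zeta)$.

For $\beta$ in $RO_0(C)$, we thus have maps $\phi$ from $\pi^C_\beta$ of each
of these spectra to $\Q_p(\zeta)$. They are multiplicative and extend the
degree. They evaluate representations at $g$, send $t_\chi$ to $1 - \chi(g)$,
and carry $\psi^k$ to the automorphism $\zeta \mapsto \zeta^k$. Call an
element \textbf{pure} if its image in $\pi^C_\beta\bU$ is annihilated by $z$.

\begin{lem}\label{lem:pure}
The group $\pi^C_\beta\bU$ is torsion-free, and $\pi^C_{\beta+1}\bU = 0$. The
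map $\phi$ identifies the pure elements of $\pi^C_\beta\bU$ with the elements
of $\Q_p(\zeta)$ of valuation at least $\mu(\beta) + \delta(\beta)$.
\end{lem}

\begin{proof}
We have $v(\phi(t_\gamma)) = \mu(\gamma)$, so Thom isomorphisms reduce us to
$\beta = 0$ and $\beta = -\sigma$. For $\beta = 0$, the annihilator of
$z = 1 + \epsilon + \dots + \epsilon^{p-1}$ in $RU(C) \otimes \Z_p$ is a free
$\Z_p[\zeta]$-module on $1 - \epsilon$, and
$v(1 - \epsilon(g)) = \frac1{p-1}$.

For $\beta = -\sigma$, use the cofiber sequence
$(C/\ker\sigma)_+ \to S^0 \to S^\sigma$. Induction from $\ker \sigma$ is
injective on representation rings, and its image is the ideal generated by
$z$. So $\pi^C_{1-\sigma}\bU = 0$, and $\pi^C_{-\sigma}\bU$ is a free
$\Z_2[\zeta]$-module on $\rho$ that is annihilated by $z$.
\end{proof}

The proof shows that every element is pure when $|\beta|$ is odd. In
particular, $\rho$, $\eta$, and their multiples are pure.

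\begin{lem}\label{lem:thom}
Let $p = 2$. Suppose that $\gamma$ in $RO_0(C)$ has dimension divisible by $8$
and that $s = \mu(\gamma)$ is an integer. Then there is an invertible element
$t$ in $\pi^C_\gamma\bO$ such that $\phi(t) = 2^s$ and such that $\rho t$ and
$\eta t$ are fixed by $\psi^3$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:equiv} and \ref{lem:basis}, we may assume that
$\gamma = \sum_{N \neq 1} n_N W_N$ with $n_C = s$. Each $W_N$ here has the
form $\chi + \chi\epsilon - \chi^2$, of complex dimension $1$ and determinant
$\epsilon$. Thus $\sum n_N$ is divisible by $4$, and $\gamma$ has trivial
determinant. So $t_\gamma$ is the complexification of an invertible real Thom
class $t$ \cite{ABS}. The value of $\phi(t_{W_N})$ is $2$ for $N = C$ and $1$
otherwise. Hence $\phi(t) = 2^s$.

The operation $\psi^3$ multiplies $t_{W_N}$ by
\[
\frac{(1+\chi+\chi^2)(1+\chi\epsilon+\chi^2)}{1+\chi^2+\chi^4}
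= 1 + \frac{z}{\chi + \overline\chi - 1}.
\]
The image of realification $\re$ is an ideal of $RO(C) \otimes \Z_2$ that
contains $2$, and $\chi + \overline\chi - 1$ is congruent to $1$ modulo this
ideal. Since $z^2 = 2z$ and $\sum n_N$ is even, we get
$\psi^3 t = (1 + z\,\re(u))t$ for some $u$. Finally,
$\eta z\,\re(u) = \re(\eta z u) = 0$ because $\eta$ is pure, and similarly for
$\rho$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $G$ be a finite group, and let $N \neq G$ belong to $\cC$. If
$|\alpha^K| \neq 0$ whenever $N \leq K < G$, then $p^{m_N(\alpha)}$ divides
$d_G(\alpha)$.
\end{prop}

\begin{proof}
After applying $\Phi^N$, it is enough to consider an element $f$ of
$\pi^C_\beta$, where $C = G/N$ and $\beta = \alpha^N$. The hypothesis implies
that $zf$ is torsion. By Lemma \ref{lem:pure}, $f$ is pure and
$v(\phi(f)) \geq \mu(\beta) + \delta(\beta)$.

Suppose that equality holds, that $p = 2$, and that
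$|\beta| \equiv k \pmod 8$ with $k = 3$, $4$, or $5$. Lemma \ref{lem:thom}
applies to $\beta - k\sigma$. Multiply $ft^{-1}$ by $\eta$, $1$, or $\rho$
respectively. The result is a pure element of $\pi^C_{4\sigma}\bO$ on which
$\phi$ has the value $8u$, with $u$ in $\Z_2^\times$. By Lemma \ref{lem:pure},
its complexification is $u(1-\epsilon)t_{2\epsilon}$. But $t_{2\epsilon}$ is
quaternionic, so $u(1-\epsilon)$ must be a $2$-adic combination of
quaternionic representations. This is impossible, since the trivial character
occurs in it with odd multiplicity.
\end{proof}

\begin{prop}\label{prop:K1}
If $m \geq m_1(\beta)$, then there is an element $y$ of $\pi^C_\beta\bB$ such
that $\phi(y) = p^m$ and $4zy = 0$.
\end{prop}

\begin{proof}
Write $[u]$ for the pure element of $\pi^C_\beta\bU$ with $\phi[u] = p^m u$,
when it exists. If $p$ is odd, then $[1]$ is fixed by the Adams operations,
and $\pi^C_\beta\bB$ injects into $\pi^C_\beta\bU$, by Lemma \ref{lem:pure}.
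So we can take $y = [1]$.

Let $p = 2$. We first find a pure element $x$ of $\pi^C_\beta\bO$ that is
fixed by $\psi^3$ and has $\phi(x) = 2^m$. If
$m > \mu(\beta) + \delta(\beta)$, then $[1/(1-\zeta)]$ exists, and we let $x$
be its realification. The complexification of $x$ is
$[1/(1-\zeta) + 1/(1-\zeta^{-1})] = [1]$. Moreover,
\[
\frac1{1-\zeta^3} - \frac1{1-\zeta} = u - \overline{u},
\qquad \text{where } u = \frac{-\zeta}{1-\zeta^3}.
\]
Therefore $\psi^3 x - x = \re[u] - \re[\overline u] = 0$.

If $m = \mu(\beta) + \delta(\beta)$, then $|\beta| \equiv k \pmod 8$ with
$-2 \leq k \leq 2$. Apply Lemma \ref{lem:thom} to $\beta - k\sigma$, and take
$x$, up to sign, from the following table.
\[
\begin{array}{c|ccccc}
k & -2 & -1 & 0 & 1 & 2 \\ \hline
s & m & m & m-1 & m-1 & m-2 \\
x & \rho^2 t & \rho t & \rho\eta t & \eta t & \eta^2 t
\end{array}
\]

In either case, lift $x$ to an element $y$ of $\pi^C_\beta\bB$. The kernel of
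complexification is annihilated by $2$. It contains $zx$ and all of
$\pi^C_{\beta+1}\bO$. Hence $2zy$ comes from $\pi^C_{\beta+1}\bO$, and
$4zy = 0$.
\end{proof}

\section{Some self-maps}\label{sctn:self}

Let $G$ be a non-trivial abelian $p$-group. We say that a finite $G$-spectrum
$X$ has \textbf{type $r$} if $\Phi^H X$ has type $r(H)$ for every $H$. Such
spectra exist by \cite{BHN}, because $r(K) - r(H)$ is at most the rank of
$H/K$ whenever $K \leq H$.

We state the special case of the equivariant periodicity theorem that we need.
Let $W$ be a complex virtual representation. Suppose that the subgroups of $G$
are partitioned into sets $\sfe$, $\sfv$, and $\sfn$, and that
$\dim_\C W^H$ equals $0$ on $\sfe$ and $p^{r(H)} - 1$ on $\sfv$. A
\textbf{cyclic chain} is a chain $H_0 > H_1 > \dots > H_t$ with $t \geq 1$,
with steps of index $p$, and with $H_0/H_t$ cyclic. Put $\kappa_1 = 0$ if
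$H_0 \in \sfe$ and $\kappa_1 = 1$ if $H_0 \in \sfv$. In these cases, define
\[
l_i = \kappa_i \big(p^{r(H_0)+1} - 1\big) - \dim_\C W^{H_i}, \qquad
\kappa_{i+1} = \kappa_i + l_i.
\]

\begin{thm}[{\cite[Theorem 1.10]{BHLM}}]\label{thm:BHLM}
Let $X$ have type $r$. Assume that every cyclic chain satisfies the following
conditions.
\begin{enumerate}
\item Suppose that $H_0 \notin \sfn$. Then $l_t \geq 0$. If
$l_t = \kappa_t = 0$, then $H_t \in \sfe$. If $l_t = 0 < \kappa_t$, then
$H_t \in \sfv$, $r(H_t) = r(H_0) + 1$, and $\kappa_t = 1$.
\item If $H_t \in \sfe$, then $H_0 \in \sfe$.
\item If $H_t \in \sfv$ and $r(H_t) = r(H_0) + 1$, then $H_0 \notin \sfn$ and
$\kappa_t = 1$.
\end{enumerate}
Then, for some $M \geq 1$, there is a central self-map
$w\colon S^{MW} \wedge X \to X$ such that $\Phi^H w$ is the identity for
$H \in \sfe$, a $v_{r(H)}$-self map for $H \in \sfv$, and null for
$H \in \sfn$. If $G \in \sfv$, then $\Phi^G w$ acts on rational homology by a
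scalar of valuation $M$.
\end{thm}

We apply this to the representations $W_N$. For $G$ elementary abelian, the
case $N = G$ is \cite[Example 1.11]{BHLM}. The corresponding algebraic classes
are the equivariant $v_n$-elements of Hausmann and Meier \cite{HM}.

\begin{lem}\label{lem:self}
The hypotheses of Theorem \ref{thm:BHLM} hold for $W = W_N$ and
\[
\sfe = \{H : \omega_N \notin H^\perp\}, \qquad
\sfv = \{H : \omega_N \text{ is a $p$th power in } H^\perp\}.
\]
\end{lem}

\begin{proof}
Counting roots of $\omega = \omega_N$ shows that $\dim_\C W^H$ is $0$,
$p^{r(H)} - 1$, and $-1$ on $\sfe$, $\sfv$, and $\sfn$ respectively. Condition
(2) is clear. Given a cyclic chain, put $B_i = H_i^\perp$. The $p$th powers of
$B_i$ lie in $B_{i-1}$, and $r(H_i) \leq r(H_0) + 1$.

Suppose that $H_0 \notin \sfn$. As long as $\omega \notin B_{i-1}$, we have
$\kappa_i = 0$ and $H_i \notin \sfv$. Then $l_i = 0$ if $H_i \in \sfe$, and
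$l_i = 1$ if $H_i \in \sfn$. Thus $\kappa_i = 1$ for the first $i$ with
$\omega \in B_{i-1}$. From then on, induction gives $\kappa_i \geq 1$ and
$l_i \geq 0$. Moreover, $l_i = 0$ if and only if $\kappa_i = 1$,
$H_i \in \sfv$, and $r(H_i) = r(H_0) + 1$. This proves (1).

For (3), write $\omega = \chi^p$ with $\chi \in B_t$. The rank hypothesis
provides an element $\epsilon$ of order $p$ in $B_t$ that is not in $B_0$.
Since $B_t/B_0$ is cyclic, we have $B_1 = B_0 \times \langle\epsilon\rangle$.
So $r(H_i) = r(H_0) + 1$ for all $i \geq 1$. Cyclicity also shows that
$\chi \in B_i$ whenever $\omega \in B_{i-1}$. The groups $B_0$ and $B_1$ have
the same $p$th powers, so $H_0 \notin \sfn$. By the previous paragraph,
$\kappa_i = 1$ and $l_i = 0$ whenever $\omega \in B_{i-1}$. This includes
$i = t$.
\end{proof}

For $X$ of type $r$, we therefore have commuting self-maps
$w_N\colon S^{MW_N} \wedge X \to X$. After taking powers, we may use the same
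$M$ for all $N$.

\section{The image of $\phi$ in generic stems}\label{sctn:generic}

We now lift the $K(1)$-local elements of Proposition \ref{prop:K1} to the
sphere. The period $M$ depends on $X$, so it is essential to find one complex
$X$ that serves for all $\alpha$. Through Theorem \ref{thm:thin}, $G$ is a
non-trivial abelian $p$-group.

\begin{lem}\label{lem:J}
There are a map of $G$-spectra $S \to J$ and an element $u$ of $A(G)$ with the
following properties.
\begin{enumerate}
\item The map $S \to \Phi^N J$ is an equivalence for $N = G$, and it is a
$K(1)$-equivalence for all $N$ in $\cC$.
\item The mark of $u$ is zero at $G$ and non-zero at all proper subgroups.
\item For every $\alpha$ in $RO_0(G)$, there is an element $y$ of
$\pi^G_\alpha J$ of degree $p^{m(\alpha)}$ such that $uy = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N \neq G$ in $\cC$, inflate the $G/N$-spectrum $\bB$ to $G$ and smash it
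with $\tE\cF[N]$. Let $B$ be the product of the resulting $G$-spectra, and let
$J$ be the homotopy pullback of
\[
B \longrightarrow \tE\cF[G] \wedge B \longleftarrow \tE\cF[G].
\]
The unit maps give $S \to J$, and $\Phi^G J \simeq S$. For $N \neq G$ in
$\cC$, the spectrum $\Phi^N J \simeq \Phi^N B$ is the product of $L_{K(1)}S$
with the rational spectra $\Phi^{N/K}\bB$, for $K < N$ in $\cC$. This proves
(1).

Let $u_0$ in $A(G)$ have mark $0$ at $G$ and mark $|G|$ elsewhere, and put
$u = 4u_0^2$. Consider the exact sequence
\[
\pi_1\Phi^G B \longrightarrow \pi^G_\alpha J \longrightarrow
\Z_{(p)} \times \prod_{N \neq G} \pi^{G/N}_{\alpha^N}\bB
\longrightarrow \pi_0\Phi^G B.
\]
Proposition \ref{prop:K1} gives elements $y_N$ with
$\phi(y_N) = p^{m(\alpha)}$. So $(p^{m(\alpha)}, (y_N))$ lifts to an element
$y$. The element $u_0$ acts by zero on $\Z_{(p)}$, and by a multiple of $z$ on
each other factor. Hence $4u_0 y$ comes from $\pi_1\Phi^G B$, where $u_0$ acts
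by zero.
\end{proof}

Let $Y$ be the cofiber of $u\colon S \to S$. Let $\cN$ be the family of
subgroups $H$ such that $G/H$ is not cyclic.

\begin{lem}\label{lem:X}
There are a finite $G$-spectrum $X$ of type $r$ and a map $X \to Y$ such that
the canonical map $S \to \tE\cN \wedge Y$ lifts to a map
$\iota\colon S \to \tE\cN \wedge X$.
\end{lem}

\begin{proof}
Choose $X'$ of type $r$, and let $\Gamma \to S \to L$ be the finite
localization sequence for the thick tensor ideal that it generates
\cite[Theorem 3.3.3]{HPS}. Then $L \wedge X' \simeq 0$. By the thick
subcategory theorem \cite{HS}, $\Phi^H L$ annihilates every finite spectrum of
type at least $r(H)$. For $H$ in $\cC$, this applies to $\Phi^H Y$. Therefore
$\tE\cN \wedge \Gamma \wedge Y \to \tE\cN \wedge Y$ is an equivalence.

Now $\Gamma \wedge Y$ is a filtered colimit of finite spectra in the ideal. By
compactness of $S$, the required lift exists for one of them. Its wedge with
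$X'$ has type exactly $r$.
\end{proof}

Fix this $X$, together with its self-maps $w_N$ and the period $M$. Call a
subset $\cT$ of $\cC$ \textbf{thin} if:
\begin{enumerate}
\item[(a)] $\cT$ does not contain both $G$ and a subgroup of index $p$.
\item[(b)] For each $H$ in $\cN$, some minimal element of
$\{N \in \cC : H \leq N\}$ is not in $\cT$.
\end{enumerate}
Subsets of thin sets are thin. Sets with at most one element are thin, because
a non-cyclic group $H^\perp$ has more than one maximal cyclic subgroup.

\begin{prop}\label{prop:lift}
Let $\cT$ be thin, and let $\alpha$ belong to $RO_0(G)$. There is an integer
$s$ with the following property. If $t_N = 0$ for $N \in \cT$ and
$t_N \geq 2s$ for $N \notin \cT$, then $\pi^G_{\alpha + M\sum t_N W_N}$
contains an element of degree $p^{m(\alpha) + Mt_G}$.
\end{prop}

\begin{proof}
Let $w$ be the composite of the $w_N$ with $N \notin \cT$. If $H \in \cN$,
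then (b) provides an $N \notin \cT$ such that $\omega_N$ generates a maximal
cyclic subgroup of $H^\perp$. So $\Phi^H w$ is null. If $H \neq G$ lies in
$\cC$, then $\Phi^H w_N$ is null for $N = H$, a $v_1$-self map for $N > H$,
and the identity otherwise. By (a), $\Phi^H w$ is either null or a $v_1$-self
map.

It follows that $E\cN_+ \wedge w^{-1}X \simeq 0$. Thus $w^s\iota$ lifts to a
map $\iota'$ into $X$ when $s$ is large.

Let $Q$ be the cofiber of $S \to J$. The telescope of a $v_1$-self map on a
type $1$ complex is Bousfield equivalent to $K(1)$ \cite{Ma} \cite{Mi}. By
Lemma \ref{lem:J}(1), all geometric fixed points of $Q \wedge (Dw)^{-1}DX$
vanish. So every map from a suspension of $X$ to $Q$ is annihilated by a power
of $w$. Extend the element $y$ of Lemma \ref{lem:J} over $S^\alpha \wedge Y$,
and let $f\colon S^\alpha \wedge X \to J$ be the resulting composite. Then
$fw^s$ lifts to a map $f'$ into $S$ when $s$ is large.

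Now form the composite
\[
f' \circ \prod_{N \notin \cT} w_N^{t_N - 2s} \circ \iota'.
\]
We have $\Phi^G f \circ \Phi^G\iota = p^{m(\alpha)}$. On the rational homology
of $\Phi^G X$, the map $w_G$ acts by a scalar of valuation $M$, and the other
$w_N$ act by the identity. So the composite has the required degree, up to a
unit.
\end{proof}

\begin{thm}\label{thm:thin}
There is a constant $c_G$ such that $d_G(\alpha)$ divides $p^{m(\alpha)}$
whenever the set $\{N \in \cC : \mu_N(\alpha) \geq m(\alpha) - c_G\}$ is thin.
\end{thm}

\begin{proof}
Otherwise, there is a counterexample $\alpha_i$ for each constant
$i = 1, 2, \dots$. Put $n_N(\alpha) = e_N(m(\alpha) - \mu_N(\alpha))$. This is
a non-negative element of $\frac12\Z$, and $n_G(\alpha) = m(\alpha)$. Pass to a
subsequence along which each $n_N(\alpha_i)$ is constant modulo $M$, and is
either constant or tends to infinity. Let $\cT$ consist of those $N$ for which
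it is constant. For large $i$, the set $\cT$ is contained in the thin set
attached to $\alpha_i$, so it is thin.

Let $\alpha$ be the first term of the subsequence, and put
$t_N = (n_N(\alpha_i) - n_N(\alpha))/M$. Then
$m(\alpha_i) = m(\alpha) + Mt_G$, and Lemma \ref{lem:basis} gives
$\alpha_i \sim \alpha + M\sum t_N W_N$. For large $i$, Proposition
\ref{prop:lift} and Lemma \ref{lem:equiv} produce an element of
$\pi^G_{\alpha_i}$ of degree $p^{m(\alpha_i)}$. This is a contradiction.
\end{proof}

One more observation is needed for non-abelian groups.

\begin{lem}\label{lem:segal}
Let $P$ be a finite $p$-group, let $\alpha$ belong to $RO_0(P)$, and let $U$
be a non-zero representation with $U^P = 0$. Then $d_P(\alpha + kU)$ tends to
infinity with $k$.
\end{lem}

\begin{proof}
Multiplication by $a_U$ preserves degrees, so the sequence is non-decreasing.
Suppose that it is bounded by $p^m$. The elements of degree $p^m$ in
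$\pi^P_{\alpha+kU}(S^\wedge_p)$ form an inverse system of non-empty compact
sets. Hence $[S^\alpha \wedge S^{\infty U}, S^\wedge_p]^P$ is non-zero. But
$S^{\infty U}$ is non-equivariantly contractible, and
$S^\wedge_p \simeq F(EP_+, S^\wedge_p)$ by the Segal conjecture \cite{Ca}. So
this group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that all quotients of prime power order are abelian. By Lemma
\ref{lem:pgroup}, we may assume that $G$ is a non-trivial abelian $p$-group.
The $\mu_N$ are distinct linear functions with bounded denominators. So,
outside finitely many affine hyperplanes, any two of them differ by more than
$c_G$, and $|\alpha^N| \neq 0$ for all $N \neq G$ in $\cC$. Since
$\mu_N(\alpha) \leq m(\alpha)$, the set in Theorem \ref{thm:thin} then has at
most one element. That theorem and Proposition \ref{prop:lower} give
$d_G(\alpha) = p^{m(\alpha)}$.

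Conversely, suppose that the largest $p$-group quotient $P$ of $G$ is not
abelian. Choose a non-zero representation $U$ of $P$ with $U^{[P,P]} = 0$.
Given finitely many affine hyperplanes, choose $\alpha$ outside them. Then
$\alpha + kU$ also lies outside them for large $k$. The number
$m_p(\alpha + kU)$ does not depend on $k$, while $v(d_G(\alpha + kU))$ tends
to infinity by Lemmas \ref{lem:pgroup} and \ref{lem:segal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elem}]
By \cite{L}, we may assume that $r \geq 2$. Take $c = 2c_G + 1$. We have
$\mu_{\ker\chi}(V) = k_\chi/2$ and $m(V) = b(k) > k/2$. The hypothesis implies
condition (b) for the set in Theorem \ref{thm:thin}. It also forces
$k \geq c$, so $G$ is not in that set. Therefore $d_G(V)$ divides $2^{b(k)}$.
For the converse, apply Proposition \ref{prop:lower} to the kernel of a
character of multiplicity $k$.
\end{proof}

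\section{Groups of rank two}\label{sctn:rank2}

In this section, $p \geq 5$ and $q = 2p-2$. We construct a complex on which
the self-maps $w_N$ exist with $M = 1$. It is an equivariant analogue of the
Smith-Toda complex $V(1)$ \cite{Sm} \cite{To}. For a $C_p$-equivariant lift of
the $v_2$-self map of $V(1)$, see \cite{KQW}. We work over a torus, where an
Adams operation shows that the obstructions vanish.

Let $T$ be a torus of dimension $d$, with $n$-torsion subgroups $T[n]$, and
put $E = E(T/T[p])_+$. Choose a positive integer $\ell$ that is a primitive
root modulo $p$, and let $\ell^*$ denote pullback along the $\ell$th power map
of $T$. A \textbf{weighted} $T$-spectrum is a $T$-spectrum $Y$ with an
equivalence $\kappa\colon E \wedge Y \to E \wedge \ell^*Y$. These form a
stable symmetric monoidal $\infty$-category, in which cofibers, smash
products, and duals of finite objects are formed on the underlying
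$T$-spectra.

The $\ell$th power map restricts to an automorphism of each $H \leq T[p]$.
Hence $\kappa$ induces a self-equivalence $\kappa_H$ of $\Phi^H Y$, and the
universal space of any family has a canonical weighting. We weight $S^\chi$ by
the power map $S^\chi \to S^{\chi^\ell}$, so that Euler classes are weighted
maps. The rule $f \mapsto \kappa^{-1} \circ (E \wedge \ell^*f)$ defines a
natural operator $\Psi$ on $[E,Y]^T_* = [E, E \wedge Y]^T_*$. A map $S \to Y$
underlies a weighted map precisely when its restriction to $E$ is fixed by
$\Psi$.

\begin{lem}\label{lem:weights}
For weighted $Y$, the spectrum $(E \wedge Y)^T$ has a natural self-map $\Psi$
that is compatible with this operator. If $Y = \Sigma^j S^\gamma$ with
$\gamma$ complex, then $(E \wedge Y)^T$ has a finite filtration, preserved by
$\Psi$, in which each quotient is either $1$-connected or a sphere
$S^{j+d+2h}$ on which $\Psi$ has degree $\ell^{-d-h}$. Here
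$2h \geq |\gamma^H|$ for some $H \leq T[p]$.
\end{lem}

\begin{proof}
The map $E \to \ell^*E$ is inflated from $\overline T = T/T[p]$. Over
$\overline T$, its cofiber is built from suspensions of
$\tE\overline T \wedge (\overline T/\overline T[\ell])_+$. There are no
non-zero maps from these to suspensions of $E\overline T_+$, because the order
of $\overline T[\ell]$ is invertible. So $E \to \ell^*E$ has a retraction.
Using inflation and this retraction, define $\Psi$ to be
\[
(E \wedge Y)^T \longrightarrow (\ell^*E \wedge \ell^*Y)^T \longrightarrow
(E \wedge \ell^*Y)^T \xrightarrow{\ \kappa^{-1}\ } (E \wedge Y)^T.
\]
By construction, it is compatible with the operator on $[E,Y]^T_*$ and with
$\kappa_H^{-1}$ on $\Phi^H Y$.

Isotropy separation filters $E$ with quotients $\tE\cF[H] \wedge E(T/H)_+$,
for $H \leq T[p]$. If $\chi_1, \dots, \chi_d$ is a basis of $H^\perp$, then
$E(T/H) = \prod S(\infty\chi_i)$. Filter $S(\infty\chi)_+$ by the
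$S(k\chi)_+$, with quotients $S^{k\chi} \wedge S(\chi)_+$, and stop at a large
value of $k$. All of these filtrations are weighted. After smashing with $Y$
and taking fixed points, the quotients that involve a remainder
$S^{k\chi} \wedge S(\infty\chi)_+$ are $1$-connected. The other quotients are
\[
\big(\tE\cF[H] \wedge (T/H)_+ \wedge \Sigma^j S^{\gamma+V}\big)^T,
\]
where $V$ is a complex representation of $T/H$. Put $2h = |\gamma^H| + |V|$.
By the Wirthm\"uller isomorphism, this spectrum is $S^{j+d+2h}$, and its map
to the geometric fixed points $(T/H)_+ \wedge S^{j+2h}$ is an isomorphism on
top homology. There $\kappa_H$ acts by $\ell^{d+h}$.
\end{proof}

Let $L_1, \dots, L_d$ be the coordinate characters of the standard torus
$T^d$, and put
\[
R_d = \sum_{0 \leq i_1, \dots, i_{d-1} < p}
L_1^{i_1} \cdots L_{d-1}^{i_{d-1}} L_d.
\]
We regard $T^{d-1}$-spectra as $T^d$-spectra by inflation. Call a subgroup of
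$T^d[p]$ a \textbf{graph} if it projects isomorphically onto $T^{d-1}[p]$.
Exactly one summand of $R_d$ is trivial on a given graph.

\begin{prop}\label{prop:ST}
Put $X_0 = S$. For $d = 1,2,3$, there is a $T^d$-map
\[
w_d\colon S^{R_d - L_d^p} \wedge X_{d-1} \to X_{d-1},
\]
with cofiber $X_d$, that has the following properties. We write
$\iota\colon S \to X_d$ for the canonical map.
\begin{enumerate}
\item $a_{R_d} w_d = a_{L_d^p}$ as graded self-maps of $X_{d-1}$.
\item $\Phi^H X_d$ is trivial unless $H \leq T^d[p]$, and it is rationally
trivial unless $H = T^d[p]$. In the last case it is $D((T^d/H)_+)$, with unit
$\iota$.
\item If $H$ is a graph, then $\Phi^H w_d$ is a rational equivalence that
multiplies the rational homology class of $\iota$ by $p$.
\item If $d \leq 2$, then $w_d$ is a weighted map.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. Write $T = T^d$, $X = X_{d-1}$, $R = R_d$, and
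$L = L_d$. There is a cofiber sequence of weighted spectra
\[
F(S^R \wedge X, S^{L^p} \wedge X) \to F(X, S^{L^p} \wedge X) \to
Y = F(S(R)_+ \wedge X, S^{L^p} \wedge X).
\]
The obstruction to (1) is the image $o$ of $a_{L^p}$ in $\pi^T_0 Y$. If
$\Phi^H Y$ is non-trivial, then $H$ projects into $T^{d-1}[p]$ and fixes a
summand of $R$. So $H$ is a proper subgroup of $T[p]$. Since $Y$ is finite, it
follows that $E \wedge Y \simeq Y \simeq F(E,Y)$. Thus $\Psi$ acts on
$\pi^T_* Y$, and it fixes $o$.

We first show that $o$ is torsion. By (2), $\Phi^H Y$ is rationally trivial
unless $H$ is a graph. No graph contains another, so
$Y \to \prod_H \tE\cF[H] \wedge Y$ is a rational equivalence, where $H$ runs
over the graphs. It is therefore enough to see that $\Phi^H o$ is null as a
$T/H$-map. Let $\chi$ be the summand of $R$ that is trivial on $H$, and put
$K = T^{d-1}[p] \times S^1$. Then $\Phi^H o$ is the smash product of
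$\Phi^H X = D((T/K)_+)$ with the composite $S(\chi)_+ \to S^0 \to S^{L^p}$.
This composite is null over $K$, where $L^p = \chi^p$. So $\Phi^H o$ is null.

For a finitely generated $\Z_{(p)}$-module $A$ with an endomorphism $\Psi$,
let $A^0$ be the largest summand of $A \otimes \Z_p$ on which $\Psi - 1$ is
topologically nilpotent. This is an exact functor of $A$. We claim that
$(\pi^T_0 Y)^0$ is torsion-free, that $(\pi^T_1 Y)^0$ is finite, and that the
latter group vanishes if $d \leq 2$. Taken together, these properties are
preserved by extensions. So it suffices to check them on the spheres that
Lemma \ref{lem:weights} attaches to the cells of $Y$.

The cells of $Y$ are the $\Sigma^j S^\gamma$ with
\[
j = \varepsilon + \sum_{i<d} \varepsilon_i, \qquad
\gamma = L^p - \varepsilon R + \sum_{i<d} \varepsilon_i (R_i - L_i^p),
\]
where $\varepsilon \in \{0,1\}$ and $\varepsilon_i \in \{-1,0,1\}$. They
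satisfy $j + d \geq 1$, and $-|\gamma^H| \leq 2\varepsilon p^2 + q$ for
$H \leq T[p]$. A sphere $S^{j+d+2h}$ contributes only if $p-1$ divides $d+h$.
In that case, its homotopy group in dimension $k = 0$ or $1$ is a classical
stable stem $\pi_n$ with
\[
n \leq 2\varepsilon p^2 + q, \qquad n \equiv k + d - j \pmod q, \qquad
0 \leq d - j \leq 2d - 1 - \varepsilon.
\]
For $0 < n < 2pq - 4$, the group $\pi_n$ vanishes unless
$n \equiv -1 \pmod q$, or $n = pq - 2$, or $n = pq + q - 3$
\cite[Section 4.4]{R}. Our values of $n$ are less than $2pq - 4$, and
$q \geq 8$, because $p \geq 5$. Now there are three cases.
\begin{itemize}
\item If $k = 0$ and $\varepsilon = 1$, then $n$ is congruent to one of
$0, \dots, 4$. So $\pi_n = 0$ unless $n = 0$.
\item If $k = 0$ and $\varepsilon = 0$, then $n \leq q$, and $n$ is congruent
to one of $0, \dots, 5$. Again $\pi_n = 0$ unless $n = 0$.
\item If $k = 1$, then $n$ is congruent to one of $1, \dots, 2d$. So $\pi_n$
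is finite, and it vanishes if $d \leq 2$.
\end{itemize}
This proves the claim. The class $o$ is a torsion element of
$(\pi^T_0 Y)^0$, so it is zero. We obtain a map $w_d$ that satisfies (1).

After restriction to $E$, the difference $\Psi w_d - w_d$ comes from
$\pi^T_1 Y$. If $d \leq 2$, then $\Psi - 1$ is bijective on this group by the
claim. So we can alter $w_d$ by an element of $\pi^T_1 Y$ to achieve (4).

For (3), let $H$, $\chi$, and $K$ be as above. The homotopy groups of
$(H\Q \wedge \Phi^H X)^{h(T/H)}$ are $H^*(B(K/H);\Q) = \Q[x]$, where $x$ is the
Euler class of $\chi$. The Euler class of $L^p$ acts as $px$. Under the Thom
isomorphisms, (1) shows that $\Phi^H w_d$ acts on $\Q[x]$ as multiplication by
$p$. The element $1$ restricts to the class of $\iota$, so that class is
multiplied by $p$. Also, $(H\Q \wedge \Phi^H X_d)^{h(T/H)}$ vanishes. This
forces $\Phi^H X_d$ to be rationally trivial, since a top homology class would
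survive the homotopy fixed point spectral sequence of the connected group
$T/H$.

For (2), we need only consider subgroups $H$ that project into $T^{d-1}[p]$.
If $L^p$ is non-trivial on $H$, then $R^H = 0$, and (1) shows that
$\Phi^H w_d$ is an equivalence. Otherwise $H \leq T[p]$. If $H \neq T[p]$,
then either $\Phi^H X$ is rationally trivial, or $H$ is a graph and (3)
applies. If $H = T[p]$, then $\Phi^H w_d = a_{L^p}$, whose cofiber is
$\Phi^H X \wedge D(S(L^p)_+) = D((T/H)_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
We may assume that $G$ has rank $d = 1$ or $2$. A basis for the characters of
order dividing $p$ defines a surjection $\lambda\colon G \to T^d[p]$. Put
$X = \lambda^*X_d$ and $\Lambda = \lambda^*(R_1 + \dots + R_d)$. Each subgroup
of index $p$ is the kernel of exactly one summand of $\Lambda$. Hence
$\mu_N(\Lambda) = \frac1{p-1}$ for all $N \neq G$.

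The Euler class of $L_i^p$ is null over $T^d[p]$. By Proposition
\ref{prop:ST}(1), the $G$-map
$a_{R_i}\colon X_{i-1} \to S^{R_i} \wedge X_{i-1}$ extends over $X_i$.
Composing these extensions gives a map $f\colon X \to S^\Lambda$ with
$f\iota = a_\Lambda$.

Next we define self-maps $w_N\colon S^{W_N} \wedge X \to X$. If $\omega_N$ has
no $p$th root, then $W_N = -\omega_N$, and we use the Euler class. If
$\omega_N = \chi^p$, then we pull back $w_{d+1}$ along
$(\lambda,\chi)\colon G \to T^{d+1}$, taking $\chi = 1$ when $N = G$. By
Proposition \ref{prop:ST}(1), $\Phi^G w_N$ is the identity for $N \neq G$. By
Proposition \ref{prop:ST}(3), $\Phi^G w_G$ multiplies the class of $\iota$ by
$p$.

Every $\alpha$ in $RO_0(G)$ is complex because $p$ is odd. Apply Lemma
\ref{lem:basis} with $\gamma = \alpha + \Lambda$ and $s = m(\alpha)$. The
resulting integers $n_N$ are non-negative by the definition of $m(\alpha)$,
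and $n_G = m(\alpha)$. The composite $f \circ \prod w_N^{n_N} \circ \iota$ has
degree $p^{m(\alpha)}$, and it lies in the stem
$\sum n_N W_N - \Lambda \sim \alpha$. By Lemma \ref{lem:equiv}, $d_G(\alpha)$
divides $p^{m(\alpha)}$. Proposition \ref{prop:lower} gives the statement
about equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CpCp}]
If $k \geq 1$, then
$m(\alpha) = \lceil \frac{k+1}{p-1} \rceil = 1 + \lfloor \frac{k}{p-1}\rfloor$.
Combine Theorem \ref{thm:rank2} with Proposition \ref{prop:lower} for a
subgroup $N$ with $|\alpha^N| = 2k$. If $k \leq 0$, then $\alpha \sim -V$ for
an actual representation $V$, and $a_V$ has degree $1$.
\end{proof}

\section{Mahowald invariants and an exceptional stem}

We finish by showing that the hypothesis on multiplicities in Corollary
\ref{cor:elem} cannot be dropped. The example also shows that Theorem
\ref{thm:rank2} does not extend to $p = 2$. We use the following part of the
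Bruner-Greenlees description of the Mahowald invariant \cite{BG}. If a
non-zero $2$-primary class $x$ in $\pi_i$ is the geometric fixed points of an
element of $\pi^{C_2}_{i+j\sigma}$, then its Mahowald invariant lies in stem
at least $i+j$.

\begin{prop}\label{prop:klein}
Let $G = C_2 \times C_2$, and let $V$ contain each of the three non-trivial
real characters $7$ times. Then $m_2(V) = 4$, but $2^5$ divides $d_G(V)$.
\end{prop}

\begin{proof}
Suppose that $f$ in $\pi^G_V$ has degree $16$, and let $N$ be a subgroup of
order $2$. Then $\Phi^N f$ is an element of $\pi^{C_2}_{7\sigma}$ of degree
$16$. It is not a multiple of $\rho$, since $b(8) = 5$. So its underlying
class $x$ in $\pi_7$ is non-zero.

The restriction of $f$ to $N$ is an element of $\pi^{C_2}_{7+14\sigma}$ with
geometric fixed points $x$. Hence the Mahowald invariant of $x$ lies in stem
at least $21$. However, the elements of order $16$, $8$, $4$, and $2$ in
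$\pi_7$ have Mahowald invariants in stems $14$, $16$, $17$, and $18$
respectively \cite[Theorem 11.1]{Be}.
\end{proof}

\end{document}
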